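\documentclass[a4paper,10pt]{article}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Ninfty}{{\mathbb{N}_\infty}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\Succ}{\mathsf{S}}
\newcommand{\CB}{\mathbb{CB}}
\newcommand{\CBc}{\mathbb{CB}_{\mathrm{c}}}
\newcommand{\CBd}{\mathbb{CB}_{\mathrm{d}}}
\newcommand{\EM}{\mathbb{EM}}
\newcommand{\WLPO}{\mathbb{WLPO}}
\newcommand{\ZL}{\mathbb{ZL}}
\newcommand{\SCAS}{\mathbb{SCAS}}
\newcommand{\cO}{\mathcal{O}}
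\newcommand{\cC}{\mathcal{C}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\apart}{\mathrel{\#}}

\begin{document}

\title{Two halves of Cantor-Bernstein imply Excluded Middle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pradic and Brown derived excluded middle from the Cantor-Bernstein theorem in intuitionistic set theory.
We show that a single instance suffices, and that so does the conjunction of two special cases: injections with decidable images, and sets with decidable equality.
Neither case suffices alone. The first is equivalent to the weak limited principle of omniscience.
The second yields excluded middle under Zorn's lemma but not in general: we build a model of IZF in which every set with decidable equality is countable.
\end{abstract}

Write $\CB$ for the \emph{Cantor-Bernstein theorem}, which says that two sets that inject into each other are in bijection.
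Pradic and Brown~\cite{PB} proved that it implies \emph{excluded middle} ($\EM$).
Their proof calls on $\CB$ once for every proposition, and each call involves two undecidable things: equality in the sets, and membership in the image of one injection.
This note determines what happens when either is taken away.

Call a set \emph{discrete} if its equality is decidable, and an injection \emph{complemented} if membership in its image is decidable.
Let $\CBd$ be $\CB$ for pairs of discrete sets, and let $\CBc$ be $\CB$ for pairs of complemented injections.
The \emph{weak limited principle of omniscience} ($\WLPO$) says that it is decidable whether a binary sequence is constantly $1$.

\begin{maintheorem}
The following hold over the intuitionistic set theory IZF.
\begin{enumerate}
\item There are two explicit sets, each a retract of the other, which are in bijection if and only if $\EM$ holds.
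\item $\CBc$ is equivalent to $\WLPO$.
\item $\CBc\wedge\CBd$ implies $\EM$. So does $\CBd$ together with Zorn's lemma.
\item If ZF is consistent, then so is IZF with the axiom ``every discrete set is countable''. This theory proves $\CBd$ and refutes $\WLPO$. In particular, $\CBd$ does not imply $\EM$.
\end{enumerate}
\end{maintheorem}

Parts 1 and 3 weaken the hypothesis of the theorem of~\cite{PB}.
Parts 2 and 4 show that neither half of $\CBc\wedge\CBd$ can be dropped, since $\WLPO$ is well known to be weaker than $\EM$.
Part 3 also shows that part 4 cannot be obtained from a Heyting-valued model over ZFC, because such models satisfy Zorn's lemma~\cite{Bell}. Our model combines realizability with sheaves.

Section~\ref{sec:single} proves part 1, which is short and introduces a device used again in Section~\ref{sec:compl} for part 2.
Section~\ref{sec:disc} derives $\EM$ from $\CBd$ under additional hypotheses.
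Section~\ref{sec:model} builds the model, and is the only one that assumes familiarity with locales and sheaves.

\subparagraph*{Foundational and notational preliminaries}
We reason in IZF (with collection) and use no choice principle unless stated. Sections~\ref{sec:single}--\ref{sec:disc} can also be read in a topos with a natural numbers object.
The set of truth values is $\Omega=\mathcal{P}(1)$, and $1_p=\{0\mid p\}$ for $p\in\Omega$.
A proposition $p$ is \emph{stable} if $\neg\neg p\Rightarrow p$. Since $\neg\neg(r\vee\neg r)$ always holds, $\EM$ follows once all propositions are stable.
A set $X$ is \emph{countable} if there is a surjection $\bbN\to1+X$, and \emph{subcountable} if it is the image of a subset of $\bbN$.

Let $\Ninfty$ be the set of non-increasing binary sequences, $\omega$ the sequence constantly equal to $1$, and $\Succ$ the map that prepends a $1$.
We identify $n\in\bbN$ with $1^n0^\omega$, and write $n<x$ for $x(n)=1$.
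Equality on $\Ninfty$ is stable, every $x\in\Ninfty$ can be compared with every $n\in\bbN$, and an $x$ that differs from all $n\in\bbN$ equals $\omega$.
$\WLPO$ amounts to $\forall\alpha\in\Ninfty.\ \alpha=\omega\vee\alpha\neq\omega$.

Escard\'o~\cite{Esc13} proved that $\Ninfty$ is \emph{omniscient}: a decidable predicate on it either has a counterexample or holds everywhere.
The argument of~\cite{PB} uses the injections
\begin{equation}\label{eq:PB}
\inr:\Ninfty\to1_p+\Ninfty \qquad\text{and}\qquad [0,\Succ]:1_p+\Ninfty\to\Ninfty .
\end{equation}
A bijection $\Ninfty\to1_p+\Ninfty$ decides $p$, since one can search for a point sent to the left summand.

\subparagraph*{Related works}
Cantor-Bernstein in toposes was studied by Banaschewski and Br\"ummer~\cite{BB} and by Johnstone~\cite[D4.1]{Elephant}.
Adapting an argument of Johnstone, Escard\'o's Agda development~\cite{EscAgda} derives the strong Kripke schema from $\CBd$, and hence $\EM$ under Markov's principle.
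It also derives $\EM$ from a type-theoretic version of $\CBd$ in which the bijection is a function of the data. Here the bijection is only required to exist.
Forster, Jahn and Smolka~\cite{FJS} proved $\CB$ constructively for countable discrete sets, and Pradic~\cite{Pradic} studied the related Myhill isomorphism theorem.
The implication $\WLPO\Rightarrow\CBc$ is due to Bakke~\cite{Bakke}; our contribution to part 2 is the converse.

Bauer and Swan~\cite{BS} showed that each discrete \emph{object} of the function realizability topos is countable.
They point out that this fails for families: the statement ``every subset of $\bbN$ is countable'' is false in that topos, and so is $\CBd$, because Markov's principle holds there.
Part 4 gives a model of the fully quantified statement.

\section{A single instance implying $\EM$}
\label{sec:single}

A bijection preserves the points with which equality is decidable. We therefore look for a set in which there can be no such point unless $\EM$ holds.\footnote{The shape of the example is that of Pradic's pair $\bbN\times S^1$ and $1+\bbN\times S^1$ in homotopy type theory, reported in~\cite{EscGrpd}.}

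\begin{proposition}\label{prop:single}
Let $\Delta=\{p\in\Omega\mid\neg\neg p\}$ and $X=\bbN\times\Delta$. The sets $X$ and $1+X$ are retracts of each other. They are in bijection if and only if $\EM$ holds.
\end{proposition}
\begin{proof}
The map $\inr:X\to1+X$ has a retraction, because $X$ is inhabited.
In the other direction, send $\inl(0)$ to $(0,\top)$ and $\inr(n,p)$ to $(n+1,p)$. A retraction sends $(0,p)$ to $\inl(0)$ and $(n+1,p)$ to $\inr(n,p)$.
Under $\EM$ we have $\Delta=\{\top\}$, and both sets are in bijection with $\bbN$.

Conversely, let $h:1+X\to X$ be a bijection and put $(n,q)=h(\inl(0))$. Equality with $(n,q)$ is decidable.
For $p\in\Delta$ we have $\neg\neg(p\wedge q)$, hence $\neg\neg((n,p)=(n,q))$, hence $p=q$.
So $\Delta$ has only one element, namely $\top$, and $r\vee\neg r$ holds for every $r$.
\end{proof}

As the two sets have no parameters, they define objects in any topos with a natural numbers object. This gives an external form of the theorem, with no hypothesis on slices.

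\begin{corollary}
A topos with a natural numbers object is Boolean as soon as any two objects that are retracts of each other are isomorphic.
\end{corollary}

Replacing $\Delta$ by $\{\top,r\vee\neg r\}$ in the proof shows that $\CB$ for countable sets also implies $\EM$.

\section{Reversing Cantor-Bernstein for complemented injections}
\label{sec:compl}

We begin with the known direction, for which the usual proof of $\CB$ only needs to be inspected.

\begin{proposition}[Bakke~\cite{Bakke}]\label{prop:bakke}
$\WLPO$ implies $\CBc$.
\end{proposition}
\begin{proof}
Let $f:A\to B$ and $g:B\to A$ be complemented injections.
Call $a\in A$ a \emph{$g$-point} if, for all $n\in\bbN$ and $a_0\in A$, $(gf)^n(a_0)=a$ implies $a_0\in\im g$.
For fixed $n$ this condition is decidable, as $(gf)^n$ is a complemented injection. So $\WLPO$ decides which points are $g$-points.
Note that $a$ is a $g$-point if and only if $gf(a)$ is, and that $g(b)$ is a $g$-point whenever $b\notin\im f$.
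Put $h(a)=g^{-1}(a)$ if $a$ is a $g$-point and $h(a)=f(a)$ otherwise.
The inverse of $h$ sends $b$ to $g(b)$ if $g(b)$ is a $g$-point, and to $f^{-1}(b)$ otherwise.
\end{proof}

For the converse, we take our cue from topology, where two spaces may be clopen in each other without being homeomorphic~\cite{Kinoshita,Hanf}.
We shall arrange for any bijection to produce an integer that oscillates along $\bbN\subseteq\Ninfty$.
The next lemma, a variation on Ishihara's trick~\cite{Ishihara,Esc15}, turns such a discontinuity into a decision.

\begin{lemma}\label{lem:trick}
Let $\alpha\in\Ninfty$ and let $w$ be the proposition $\alpha=\omega\vee\alpha\neq\omega$.
Suppose that $F:\Ninfty\to2$ satisfies $F(\omega)=1$, and $F(n)=1\Rightarrow w$ for all $n\in\bbN$. Then $w$ holds.
\end{lemma}
\begin{proof}
We may assume $F(0)=0$. Let $\theta_k$ be the proposition $F(k)=1\Rightarrow\alpha=\omega$.
It is decidable: either $F(k)=0$, or $F(k)=1$ and then $w$ holds.
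So we can define $\beta\in\Ninfty$ by
\[ n<\beta \quad\Longleftrightarrow\quad n<\alpha \ \text{ and }\ \theta_k \text{ holds for all } k\le n+1. \]
It suffices to prove that $\alpha=\omega$ if and only if $F(\beta)=1$.
If $\alpha=\omega$, then $\beta=\omega$ and $F(\beta)=1$.
Now assume $F(\beta)=1$ and $\alpha\neq\omega$. If $\beta=n\in\bbN$, then $F(n)=1$, so $n>0$. From $n-1<\beta$ we get $\theta_n$, and thus $\alpha=\omega$, which is absurd.
Hence $\beta=\omega$, and again $\alpha=\omega$. We have shown that $F(\beta)=1$ implies $\neg\neg(\alpha=\omega)$, and we conclude by stability.
\end{proof}

\begin{theorem}\label{thm:compl}
$\CBc$ implies $\WLPO$.
\end{theorem}
\begin{proof}
Fix $\alpha\in\Ninfty$ and let $w$ be as in Lemma~\ref{lem:trick}. We have $\neg\neg w$, and we must prove $w$.

\emph{The injections.}
For $i\in\Ninfty$, let $[i]=\{k\in\bbN\mid k<i\}$ and define $e(i)\in\Ninfty$ by $e(i)(k)=i(2\lfloor k/2\rfloor+1)$.
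On $\bbN$, the map $e$ rounds down to an even number. In general $[e(i)]\subseteq[i]$, and $k+1<i$ implies $k<e(i)$. Put
\[ A_i=\{i\}\times(\Ninfty+[i]),\qquad B_i=\{i\}\times(\Ninfty+[e(i)]),\qquad A=\bigcup_{i\in\Ninfty}A_i,\qquad B=\bigcup_{i\in\Ninfty}B_i . \]
We call $(i,\inl(x))$ a \emph{left point}, $(i,\inr(k))$ a \emph{right point}, and $i$ their \emph{index}.
The inclusion $g:B\to A$ is complemented. Define an injection $f:A\to B$ that keeps the index and acts on the second coordinate by
\[ \inl(x)\mapsto\inl(\Succ x),\qquad \inr(0)\mapsto\inl(0),\qquad \inr(k+1)\mapsto\inr(k). \]
It is complemented too: $(i,\inl(y))$ is in its image when $0<y$ or $0<i$, and $(i,\inr(k))$ is in its image when $k+1<i$.

To make a bijection respect indices, we attach a label to each point.
Let $G_i$ be the quotient of $\{n\in\bbN\mid n\le i\}$ by the relation $n=n'\vee w$.
Let $\hat A$ be the set of pairs $(a,u)$ with $a\in A_i$ and $u\in G_i$ for some $i$, and define $\hat B$ likewise.
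Acting on first coordinates, $f$ and $g$ give complemented injections between $\hat A$ and $\hat B$. So $\CBc$ provides a bijection $H:\hat A\to\hat B$.

Equality on $A$ and $B$ is stable, and $w$ makes each $G_i$ a singleton.
Hence two elements $t,t'$ of $\hat A$, or of $\hat B$, have the same first coordinate exactly when $\neg\neg(t=t')$.
Both $H$ and $H^{-1}$ preserve this relation. Therefore $H$ induces a bijection $h:A\to B$, and $G_i\cong G_j$ whenever $h$ sends a point of index $i$ to a point of index $j$.

\emph{Finite indices are preserved.}
Let $m\in\bbN$ and $j\in\Ninfty$ satisfy $G_m\cong G_j$. We claim that $j=m$ or $w$.
If $m<j$, pick representatives in $\{0,\dots,m\}$ for the images of the classes of $0,\dots,m+1$ in $G_j$.
Two representatives coincide, so two distinct numbers are identified in $G_j$, which gives $w$.
If $j<m$, then $j\in\bbN$ and the same argument applies with the roles exchanged.

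The sets $A_m$ and $B_m$ are omniscient, and having index $m$ is decidable.
We can thus search $A_m$ for a point that $h$ sends outside $B_m$, and $B_m$ for a point that $h^{-1}$ sends outside $A_m$. By the claim,
\begin{equation}\label{eq:index}
\text{for every } m\in\bbN,\quad w \ \text{ or } \ h(A_m)=B_m .
\end{equation}

\emph{Counting.}
For $i\in\Ninfty$, consider the decidable subsets of $\Ninfty$
\[ R_i=\{x\mid h(i,\inl(x))\text{ is a right point}\},\qquad L_i=\{x\mid h^{-1}(i,\inl(x))\text{ is a right point}\}. \]
Suppose $m\in\bbN$ and $h(A_m)=B_m$. Let $t$ be the number of right points of $A_m$ that $h$ sends to right points.
The other right points of $A_m$ are in bijection with $L_m$, and the right points of $B_m$ whose preimage is a left point are in bijection with $R_m$.
So both sets are finite, and
\begin{equation}\label{eq:count}
|L_m|-|R_m|=(m-t)-(e(m)-t)=m\bmod 2 .
\end{equation}

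For $i\in\Ninfty$, define $2i$ by $(2i)(k)=i(\lfloor k/2\rfloor)$ and put $2i+1=\Succ(2i)$.
By omniscience there is $F:\Ninfty\to2$ such that $F(i)=1$ exactly when $L_{2i}=L_{2i+1}$ and $R_{2i}=R_{2i+1}$.
We have $F(\omega)=1$, because $2\omega=2\omega+1=\omega$.
If $F(n)=1$ with $n\in\bbN$, then \eqref{eq:count} cannot hold for both $m=2n$ and $m=2n+1$, so \eqref{eq:index} gives $w$.
Lemma~\ref{lem:trick} concludes the proof.
\end{proof}

This determines the strength of $\CB$ under any bound on the complexity of the images.

\begin{corollary}
Let $\{\bot,\top\}\subseteq\Gamma\subseteq\Omega$. Restrict $\CB$ to injections for which every truth value ``$y$ is in the image'' lies in $\Gamma$.
This restriction is equivalent to $\WLPO\wedge\forall p\in\Gamma.\ p\vee\neg p$.
\end{corollary}
\begin{proof}
The restriction includes $\CBc$, and it applies to~\eqref{eq:PB} for $p\in\Gamma$.
Conversely, if all members of $\Gamma$ are decidable, the restriction is just $\CBc$.
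\end{proof}

Taking $\Gamma=\Omega$ recovers the theorem of~\cite{PB}. Semidecidable images give exactly the limited principle of omniscience, and stable images give exactly weak excluded middle.

\section{Reversing Cantor-Bernstein for discrete sets}
\label{sec:disc}

The two halves can now be put together.

\begin{corollary}\label{cor:halves}
$\CBc\wedge\CBd$ implies $\EM$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:compl} gives $\WLPO$, which makes both sets in~\eqref{eq:PB} discrete. So $\CBd$ applies to them and decides $p$.
\end{proof}

Without $\WLPO$, we need a discrete substitute for $\Ninfty$. One can be found by maximality.
We take Zorn's lemma ($\ZL$) in the following form: a poset in which every chain has a least upper bound has an element $m$ such that $m\le x$ implies $m=x$.
Unlike the axiom of choice, it does not imply $\EM$~\cite{Bell}.

\begin{theorem}\label{thm:zorn}
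$\ZL\wedge\CBd$ implies $\EM$.
\end{theorem}
\begin{proof}
Let $N$ be the set of those $x\subseteq\bbN$ for which membership in $x$ is stable and $\neg\neg\exists n.\ x=\{n\}$. We identify $n$ with $\{n\}$.
Any $\varphi:\bbN\to\bbN$ extends to $N$ by $\varphi(x)=\{k\mid\neg\neg\exists n\in x.\ \varphi(n)=k\}$.
Equality on $N$ is stable. When proving a stable statement about finitely many elements of $N$, we may assume that they are natural numbers. This justifies the arithmetic below.

Call $M\subseteq N$ \emph{good} if it is discrete, $0\in M$, and $x\in M\Leftrightarrow x+1\in M$ for all $x\in N$.
The least good set is $\bbN$, and the union of $\bbN$ with a chain of good sets is good. By $\ZL$, there is a maximal good set $M$.

We claim that \emph{if $m\in N$ and $y=m$ is decidable for every $y\in M$, then $m\in M$}.
Let $O$ be the set of $x\in N$ such that $x+k=m+l$ for some $k,l\in\bbN$. It suffices to show that $M\cup O$ is good, and only discreteness is not immediate.
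If $x+k=m+l$ and $x'+k'=m+l'$, then $x=x'$ is equivalent to $l+k'=l'+k$, which is decidable.
Next let $x+k=m+l$ and $y\in M$. Then $y+k\in M$, so we can decide whether $y+k$ is one of $0,\dots,l-1$. If it is, then $y\neq x$.
If not, truncated subtraction gives $z\in N$ with $z+l=y+k$. Then $z\in M$, and $y=x$ is equivalent to $z=m$, which is decidable. This proves the claim.

Now suppose $\neg\neg p$. The discrete sets $M$ and $1_p+M$ inject into each other as in~\eqref{eq:PB}, so there is a bijection $h:M\to1_p+M$. Put
\[ m=\{n\in\bbN\mid\forall z\in1_p.\ n\in h^{-1}(\inl(z))\}. \]
Membership in $m$ is stable, and $p$ implies $m=h^{-1}(\inl(0))$. Hence $m\in N$.
Let $y\in M$. If $h(y)$ is in the left summand, then $p$ holds and $y=m$.
If $h(y)$ is in the right summand, then $y=m$ would refute $p$, so $y\neq m$.
By the claim, $m\in M$. Taking $y=m$ shows that $h(m)$ is in the left summand, so $p$ holds.
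\end{proof}

\section{A model in which every discrete set is countable}
\label{sec:model}

It remains to see that $\CBd$ cannot be reversed without help. The connection with countability is the following known fact.

\begin{lemma}[\cite{FJS}]\label{lem:FJS}
$\CB$ holds for countable discrete sets.
\end{lemma}
\begin{proof}
Let $X$ be discrete and countable. The positions at which elements of $X$ first occur in an enumeration form a decidable set $K\subseteq\bbN$ in bijection with $X$.
Sending $k\in K$ to the number of smaller elements of $K$ is a bijection onto $\{n\in\bbN\mid\{0,\dots,n\}\text{ injects into }X\}$.
This last set is the same for two sets that inject into each other.
\end{proof}

The model is built in two steps. Realizability makes discrete sets subcountable, and a sheaf extension then adds the missing enumerations.
The difficulty is that the second step also adds new discrete sets, which have to be kept small.

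The first step is due to McCarty. A \emph{tight apartness} is a symmetric relation $\apart$ such that $\neg(x\apart y)\Leftrightarrow x=y$ and $x\apart y\Rightarrow x\apart z\vee z\apart y$.
Let $\SCAS$ be the statement that every set with a tight apartness is subcountable.

\begin{theorem}[McCarty~\cite{McCarty}]\label{thm:mccarty}
The Kleene realizability model of IZF satisfies $\SCAS$.\footnote{Briefly: if $x$ and $y$ have a common realizer and $x\apart y$ is realized, then the realizer of $x\apart z\vee z\apart y$ selects the same side for $z=x$ and $z=y$, which is impossible. Tightness thus realizes $x=y$ uniformly, so realizers determine elements.}
\end{theorem}

\emph{From now on we work in IZF${}+\SCAS$.}
We write $\cO(X)$ for the frame of a locale $X$, and $f^*$ for inverse image.
A map $f$ is \emph{open} if $f^*$ has a left adjoint $f_!$ with $f_!(U\wedge f^*V)=f_!U\wedge V$. Its \emph{image} is $\im f=f_!1$, and it is an \emph{open surjection} if $\im f=1$.
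A locale $X$ is \emph{overt} if its map to the point is open. The left adjoint $\Pos:\cO(X)\to\Omega$ then preserves joins, and $\neg\Pos(U)$ implies $U=0$.
We use two standard constructive facts; see~\cite[Chapter V]{JT} and~\cite[Part C]{Elephant}.

\begin{itemize}
\item[(L1)] Open maps compose, and an open map is an open surjection onto its image. The pullback of an open map $f$ along any map $g$ is open, with image $g^*(\im f)$.
The rectangles $U\times V=\pi_1^*U\wedge\pi_2^*V$ form a base of any pullback.
\item[(L2)] Let $(A_n)_{n\in\bbN}$ be opens of a locale $W$, with $A_0=1$. There are an open surjection $r:Y\to W$ and opens $(C_{j,n})_{j,n\in\bbN}$ of $Y$ such that:
for each $j$, the $C_{j,n}$ are pairwise disjoint and cover $Y$; for each $n$, $\bigvee_jC_{j,n}=r^*A_n$; and finite meets of opens $C_{j,n}$ and $r^*U$ form a base of $Y$.
\end{itemize}
In (L2), the $A_n$ describe an inhabited subset $A\subseteq\bbN$ in sheaves on $W$. There, $Y$ is the locale of surjections $\bbN\to A$, and $C_{j,n}$ says that $j$ is sent to $n$.
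This locale is overt and positive because finite sequences in $A$ form a base all of whose generating covers are inhabited.

Our site is in the tradition of the sheaf models for choice sequences~\cite{Fourman,HM}.

\begin{definition}
A \emph{stage} is an overt locale that has a base indexed by a subset of $\bbN$.
The site $\cC$ has stages as objects and open maps as morphisms. A family of morphisms into $W$ \emph{covers} $W$ if the join of their images is $1$.
\end{definition}

A base $(b_n)_{n\in I}$ gives an order embedding $U\mapsto\{n\in I\mid b_n\le U\}$ of the frame into $\mathcal{P}(\bbN)$.
We keep only the stages whose frame is a subset of $\mathcal{P}(\bbN)$ ordered by inclusion, and replace the others by isomorphic copies. Then $\cC$ is small.
The domain of an open map into an overt locale is overt. It follows that stages are closed under taking opens, under pullbacks of open maps, and under the construction (L2).
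By (L1), the covers define a Grothendieck topology.

Over IZF, sheaves on a small site give an interpretation of IZF, with the Kripke-Joyal forcing clauses~\cite{BM1,BM3}.
A set at stage $W$ determines a sheaf on the slice $\cC/W$. Functions correspond to morphisms of sheaves, surjections to locally surjective morphisms, and $\bbN$ to the constant sheaf.
A stage forces $\bot$ only if the empty family covers it, that is, only if $1=0$ in its frame. So the one-point locale does not force $\bot$.

\medskip
Fix a stage $W$ and a sheaf $D$ on $\cC/W$ that is forced to be discrete. We write $x\cdot f$ for the restriction of a section $x$ along $f$.
Given $Y\to W$ and $x,y\in D(Y)$, let $\val{x=y}$ be the largest open of $Y$ on which they agree.
The stage $Y$ is covered by maps that force $x=y$ or force $x\neq y$. As open surjections are covers, the images of these maps force the same statements.
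Therefore \emph{$\val{x=y}$ has a complement} in $\cO(Y)$, which we write $\val{x\neq y}$.

We want to show that all sections of $D$ come from opens of $W$. The next lemma is the key point.
It would be clear if we could restrict sections along the diagonal, but the diagonal need not be open. We go through an auxiliary stage instead.

\begin{lemma}\label{lem:diag}
Let $q:Y\to W$ be in $\cC$ and $x\in D(Y)$. Then $Y$ is covered by opens $V$ such that $x\cdot\pi_1$ and $x\cdot\pi_2$ agree on the open $V\times V$ of $Y\times_WY$.
\end{lemma}
\begin{proof}
Let $\delta:Y\to Y\times_WY$ be the diagonal, so that $\delta^*(U\times U')=U\wedge U'$.
Since rectangles form a base, every open $E$ of $Y\times_WY$ satisfies
\begin{equation}\label{eq:diag}
\delta^*E=\bigvee\{V\in\cO(Y)\mid V\times V\le E\}.
\end{equation}
Define a locale $Z$ by
\[ \cO(Z)=\{(A,B,E)\in\cO(Y)\times\cO(Y)\times\cO(Y\times_WY)\mid A\le B\wedge\delta^*E\}, \]
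with joins and finite meets computed componentwise.
Informally, $Z$ has two open parts, $Y$ and $Y\times_WY$, and a closed copy of $Y$ in the boundary of both.

For $i=1,2$, define $f_i:Z\to Y$ by $f_i^*U=(U,U,\pi_i^*U)$.
The map $(A,B,E)\mapsto B\vee(\pi_i)_!E$ is left adjoint to $f_i^*$, and it satisfies the Frobenius identity because $(\pi_i)_!$ does.
So $f_i$ is open and $Z$ is overt.
When $b,b'$ range over a base of $Y$, the opens $(0,b,0)$, $(0,0,b\times b')$ and $(b,b,b\times b)$ form a base of $Z$, by~\eqref{eq:diag}.
Thus $Z$ is a stage. Moreover $qf_1=qf_2$, so $x\cdot f_1$ and $x\cdot f_2$ are sections over the same object of $\cC/W$.

Let $(A,B,E)=\val{x\cdot f_1=x\cdot f_2}$ and let $(A',B',E')$ be its complement.
The maps $f_1$ and $f_2$ coincide on the open $(0,1,0)$, so $B=1$.
Hence $B'=0$, then $A'=0$ because $A'\le B'$, and then $A=1$. It follows that $\delta^*E=1$.
The open $(0,0,1)$ is a copy of $Y\times_WY$ on which $f_i$ restricts to $\pi_i$. So $x\cdot\pi_1$ and $x\cdot\pi_2$ agree on $E$, and we conclude by~\eqref{eq:diag}.
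\end{proof}

\begin{lemma}\label{lem:descent}
Let $q:Y\to W$ be in $\cC$ and $x\in D(Y)$. If $x\cdot\pi_1=x\cdot\pi_2$ on $Y\times_WY$, then $x$ is the restriction of a section in $D(\im q)$.
\end{lemma}
\begin{proof}
The map $Y\to\im q$ is a cover. By the sheaf condition, it suffices to show that $x\cdot g_1=x\cdot g_2$ whenever $g_1,g_2:Z\to Y$ are in $\cC$ and $qg_1=qg_2$.
Form the pullback $Z\times_WY$, with projections $p$ to $Z$ and $s$ to $Y$. By (L1), $s$ is open and $p$ is an open surjection.
The map $h_i=g_i\times_W\mathrm{id}:Z\times_WY\to Y\times_WY$ is a pullback of $g_i$, so it is open as well. Therefore
\[ x\cdot(g_ip)=x\cdot(\pi_1h_i)=x\cdot(\pi_2h_i)=x\cdot s \qquad (i=1,2). \]
Since $p$ is a cover, $x\cdot g_1=x\cdot g_2$.
\end{proof}

The following is our only use of $\SCAS$.

\begin{lemma}\label{lem:generate}
There are a set $T\subseteq\bbN$ and a family $(U_k,d_k)_{k\in T}$, with $U_k\in\cO(W)$ and $d_k\in D(U_k)$, such that every section of $D$ is locally a restriction of some $d_k$.
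\end{lemma}
\begin{proof}
Let $(b_n)_{n\in I}$ be a base of $W$ with $I\subseteq\bbN$, and put $S=\{(n,d)\mid n\in I,\ d\in D(b_n)\}$.
Let $x$ be a section over $q:Y\to W$. Applying Lemma~\ref{lem:descent} to the opens given by Lemma~\ref{lem:diag}, we see that $x$ is locally the restriction of a section over an open of $W$.
Covering that open by basic opens shows that $x$ is locally the restriction of some $d$ with $(n,d)\in S$. So it suffices to prove that $S$ is subcountable.

For $d,d'\in D(b_n)$, put $d\apart d'$ when $\Pos\val{d\neq d'}$. This relation is symmetric, and $\neg(d\apart d')$ is equivalent to $\val{d\neq d'}=0$, hence to $d=d'$.
Taking complements in the transitivity of equality gives $\val{d\neq d'}\le\val{d\neq d''}\vee\val{d''\neq d'}$.
As $\Pos$ preserves joins, $\apart$ is a tight apartness on $D(b_n)$.
Declaring in addition that pairs with different first coordinates are apart gives a tight apartness on $S$, and $\SCAS$ applies.
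\end{proof}

\begin{theorem}\label{thm:model}
Every stage forces that every discrete set is countable.
\end{theorem}
\begin{proof}
Let $W$ and $D$ be as above, and take $(U_k,d_k)_{k\in T}$ from Lemma~\ref{lem:generate}.
Put $A_0=1$ and, for each $k\in\bbN$, $A_{k+1}=\bigvee\{U_k\mid k\in T\}$. The family $\{d_k\mid k\in T\}$, for this fixed $k$, has at most one member, so it glues to a section $\bar d_k\in D(A_{k+1})$.
Take $r:Y\to W$ and $C_{j,n}$ from (L2).

For $j\in\bbN$, define a section $e_j$ of $1+D$ over $Y$ by gluing along the disjoint cover $(C_{j,n})_n$.
On $C_{j,0}$ it is $\inl(0)$. On $C_{j,k+1}$, which $r$ maps into $A_{k+1}$, it is $\inr$ of the restriction of $\bar d_k$.
The $e_j$ define a morphism $\bbN\to1+D$ of sheaves on $\cC/Y$.

To see that it is locally surjective, consider a section of $1+D$ over $g:Z\to Y$.
After passing to a cover, we may assume that it is $\inl(0)$, or that $rg$ factors through some $U_k$ and it is $\inr$ of the restriction of $d_k$.
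Put $n=0$ in the first case and $n=k+1$ in the second. Then $\bigvee_jg^*C_{j,n}=(rg)^*A_n=1$, and on $g^*C_{j,n}$ the section agrees with $e_j\cdot g$.

Thus $Y$ forces that $D$ is countable. Since $r$ is a cover, so does $W$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part 1 is Proposition~\ref{prop:single}. Part 2 is Proposition~\ref{prop:bakke} with Theorem~\ref{thm:compl}. Part 3 is Corollary~\ref{cor:halves} with Theorem~\ref{thm:zorn}.

For part 4, suppose that IZF refutes ``every discrete set is countable''.
By Theorem~\ref{thm:model} and the soundness of forcing, IZF${}+\SCAS$ proves that the one-point locale forces $\bot$. It also proves the opposite, so ZF is inconsistent by Theorem~\ref{thm:mccarty}.

Finally, assume that every discrete set is countable. Then $\CBd$ holds by Lemma~\ref{lem:FJS}.
$\WLPO$ would make $2^\bbN$ discrete, hence countable, contradicting Cantor's diagonal argument. So $\WLPO$ is false, and so is $\EM$.
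\end{proof}

\end{document}
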